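# A short proof of the Chin–Qin criterion for Lorentzian symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chin and Qin characterized Lorentzian symmetric functions and polynomials by three conditions: the support has a unique maximal partition, the coefficients decrease in dominance order, and certain small matrices have at most one positive eigenvalue. We prove their theorem directly from the definition, assuming only elementary linear algebra. The main observation is that the dominance inequalities alone make every derivative indecomposable. The proof also shows that the first condition is redundant in every degree, which Chin and Qin left open beyond degree six. It works for any number of variables.

## 1. The theorem

A homogeneous polynomial is *indecomposable* if it is not a sum of two nonzero forms of the same degree in disjoint sets of variables. As in [CQ, Definition 2.1], a homogeneous polynomial $g$ of degree $d$ with nonnegative coefficients is *Lorentzian* if

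- **(L1)** $\partial^\gamma g$ is indecomposable whenever $|\gamma|\le d-2$;
- **(L2)** the Hessian of $\partial^\gamma g$ has at most one positive eigenvalue whenever $|\gamma|=d-2$.

These conditions pass to partial derivatives. They hold trivially if $d\le1$ or $g=0$.

Fix $d\ge2$ and a symmetric function
$$f=\sum_{\lambda\vdash d}c_\lambda\,\frac{m_\lambda}{\lambda!},\qquad c_\lambda\ge0,$$
where $m_\lambda$ is the monomial symmetric function and $\lambda!=\prod_i\lambda_i!$. Put $f_n=f(x_1,\dots,x_n,0,0,\dots)$. Every symmetric form of degree $d$ in $n$ variables with nonnegative coefficients arises this way. We call $f_\infty=f$ Lorentzian if $f_n$ is Lorentzian for all finite $n$.

For a vector $\alpha$ of nonnegative integers with sum $d$, put $c(\alpha)=c_\lambda$, where $\lambda$ is the decreasing rearrangement of $\alpha$. For vectors with equal sums, write $\alpha\preceq\beta$ if $\alpha_1+\dots+\alpha_r\le\beta_1+\dots+\beta_r$ for all $r$. On partitions this is the dominance order.

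**The reduced matrices.** Let $\mu\vdash d-2$ have $k\le n$ parts, and put $h_{i,j}=c(\mu+e_i+e_j)$. Split $\{1,\dots,k\}$ into the maximal intervals $B_1,\dots,B_\ell$ on which $\mu$ is constant. Put $n_s=|B_s|$ and $i_s=\min B_s$. Let $M=M_n(\mu)$ be the symmetric matrix of order $\ell+1$ with the following entries, for distinct $s,t\le\ell$:
$$
\begin{aligned}
M_{s,s}&=n_s\bigl(h_{i_s,i_s}+(n_s-1)h_{i_s,i_s+1}\bigr),
& M_{s,t}&=n_sn_t\,h_{i_s,i_t},\\
M_{s,\ell+1}&=n_s\,h_{i_s,k+1},
& M_{\ell+1,\ell+1}&=h_{k+1,k+2}-\frac{h_{k+1,k+2}-h_{k+1,k+1}}{n-k}.
\end{aligned}
$$
If $n=\infty$, the fraction is $0$. If $n=k$, omit the last row and column.

Consider the following conditions, in which all partitions have at most $n$ parts.

- **(M)** The set $\{\lambda\vdash d:c_\lambda>0\}$ has a unique maximal element in dominance order.
- **(D)** $c_\lambda\le c_\nu$ whenever $\nu\preceq\lambda$.
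- **(H)** $M_n(\mu)$ has at most one positive eigenvalue for every $\mu\vdash d-2$.

**Theorem.** *Let $1\le n\le\infty$.*

1. *$f_n$ is Lorentzian if and only if* (D) *and* (H) *hold.*
2. *If $f_n$ is Lorentzian and nonzero, then* (M) *holds.*

*In particular, a nonzero $f_n$ is Lorentzian if and only if* (M), (D) *and* (H) *hold.*

## 2. Previous work and what is new

For $d\le n\le\infty$, the last sentence of the Theorem is the main result of Chin and Qin [CQ, Theorem 3.18]; see also [C]. Nonnegativity of the coefficients is a standing assumption there. We have corrected a misprinted index in their corner entry for finite $n$, in agreement with their proof.

Their proof passes through the theorem that (L1) and (L2) are together equivalent to (L2) and M-convexity of the support [ALOV, BH]. It identifies the support with the lattice points of a permutohedron. This uses Rado's theorem and the fact that an M-convex set contains every lattice point of its convex hull. Sufficiency uses the M-convexity of those lattice points. Condition (D) is proved by induction with a case analysis of the covering relations of dominance order, and the Hessians are treated in three lemmas leading to a block-matrix reduction.

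Nguyen-Dang [N, Section 6] later gave direct proofs of the necessity of (D) and (M) for all finite $n$, again starting from M-convexity. His proof of (D) is a short argument along root lines.

The contributions of this paper are as follows.

- **Sufficiency needs no description of the support.** Under (D), a least-differentiated variable shares a monomial with every other variable of $\partial^\gamma f_n$ (Lemma 2). This gives (L1) at once and replaces all of the polyhedral and M-convex input.
- **The proof is self-contained.** Necessity needs one exchange property, which we derive from (L1) and (L2) by a short induction (Lemma 4). No theorem about Lorentzian polynomials, M-convex sets or polytopes is quoted.
- **The conclusion is stronger.** Chin and Qin observed that (M) is redundant for $d\le6$ and left higher degrees open [CQ, end of Section 4.5]. Part 1 settles this for all $d$; I know of no earlier proof. It also removes the hypothesis $n\ge d$.

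The remaining ideas are known, and we prove them in full. Lemma 1 goes back to Muirhead [Mu]. The eigenvectors in Lemma 3 and the limit $n\to\infty$ are those of [CQ]. The conclusion of Lemma 4 is a form of M-convexity and is known from [ALOV, BH]; see [BL, Section 8] for related characterizations. Lemma 5 uses the root-line argument of [N] and a one-sided version of the argument in [CQ, Lemma 3.8].

## 3. Proof

Until Section 3.3, $n$ is finite and exponent vectors lie in $\mathbb Z_{\ge0}^n$. A *monomial of* $g$ is a monomial with nonzero coefficient in $g$. Two distinct variables are *adjacent* in $g$ if they occur in a common monomial of $g$. Thus $g$ is indecomposable exactly when this graph on the variables occurring in $g$ is connected or empty.

We have
$$\partial^\gamma f_n=\sum_{|\beta|=d-|\gamma|}c(\gamma+\beta)\frac{x^\beta}{\beta!}.$$
For $|\gamma|=d-2$, its Hessian is therefore $H_\gamma=\bigl(c(\gamma+e_i+e_j)\bigr)_{i,j\le n}$.

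The number of positive eigenvalues of a real symmetric matrix $H$ is the largest dimension of a subspace on which its quadratic form is positive definite. If this number is at most one, then
$$(u^THu)(v^THv)\le(u^THv)^2\qquad\text{whenever }u^THu\ge0. \tag{1}$$
Indeed, if (1) failed, the Gram matrix of $u,v$ would be positive definite.

### 3.1. Consequences of the dominance inequalities

**Lemma 1.** *Condition* (D) *is equivalent to*
$$c(\alpha)\le c(\alpha-e_i+e_j)\qquad\text{whenever }|\alpha|=d\text{ and }\alpha_i>\alpha_j. \tag{T}$$

*Proof.* If $\alpha_i>\alpha_j$, then $\alpha-e_i+e_j$ lies on the segment from $\alpha$ to the vector obtained by swapping $\alpha_i$ and $\alpha_j$. The sum of the $r$ largest coordinates is a convex symmetric function, so it is no larger at $\alpha-e_i+e_j$ than at $\alpha$. Hence (D) implies (T).

Conversely, assume (T). Let $\nu\vdash d$, and let $\alpha\ne\nu$ be an exponent vector, not necessarily sorted, with $\nu\preceq\alpha$. Take the first $j$ with $\alpha_j<\nu_j$. Some $i<j$ has $\alpha_i>\nu_i$, and then $\alpha_i>\nu_i\ge\nu_j>\alpha_j$. So $\alpha'=\alpha-e_i+e_j$ satisfies $c(\alpha)\le c(\alpha')$. Also $\nu\preceq\alpha'$, because the first $j-1$ entries of $\alpha'$ are at least those of $\nu$ and the later partial sums are unchanged. Since $\alpha'$ is closer to $\nu$ in the $\ell^1$ norm, repeating this step gives $c(\alpha)\le c(\nu)$. ∎

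**Lemma 2.** *If* (T) *holds, then $f_n$ satisfies* (L1).

*Proof.* Let $g=\partial^\gamma f_n$ with $|\gamma|\le d-2$, and choose an index $z$ with $\gamma_z$ minimal. We show that every variable $x_j\ne x_z$ occurring in $g$ is adjacent to $x_z$.

Take a monomial $x^\beta$ of $g$ containing $x_j$. If it contains $x_z$, we are done. Otherwise, since its degree is at least two, write $x^\beta=x_ix_jw$, where possibly $i=j$. Then
$$(\gamma+\beta)_i>\gamma_i\ge\gamma_z=(\gamma+\beta)_z.$$
By (T), $c(\gamma+\beta-e_i+e_z)>0$. Hence $x_zx_jw$ is a monomial of $g$. ∎

**Lemma 3.** *If* (T) *holds, then $f_n$ satisfies* (L2) *if and only if* (H) *holds.*

*Proof.* By symmetry, it suffices to test (L2) on the matrices $H=H_\mu=(h_{i,j})$ with $\mu$ a partition. Let
$$V=\{v\in\mathbb R^n: v_i=v_j\text{ whenever }\mu_i=\mu_j\}.$$
This space has a basis consisting of the indicator vectors of $B_1,\dots,B_\ell$ and, if $n>k$, the vector $(e_{k+1}+\dots+e_n)/(n-k)$. The matrix $H$ is invariant under permutations of the indices that fix $\mu$. Summing its entries over pairs of blocks shows that $M_n(\mu)$ is the Gram matrix of $H$ in this basis.

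If $i\ne j$ and $\mu_i=\mu_j$, the same invariance gives
$$H(e_i-e_j)=(h_{i,i}-h_{i,j})(e_i-e_j).$$
Here $h_{i,i}\le h_{i,j}$, by (T) applied to $\mu+2e_i$. So every eigenvector of $H$ with positive eigenvalue is orthogonal to all these vectors $e_i-e_j$, and hence lies in $V$. Therefore $H$ and $M_n(\mu)$ have the same number of positive eigenvalues. ∎

Lemmas 1–3 already prove that (D) and (H) are sufficient for finite $n$.

### 3.2. Necessity of (D) and (M)

The next lemma does not assume symmetry.

**Lemma 4.** *Let $g$ be Lorentzian of degree $m\ge1$, and let $w$ be a monomial of $g$. For every variable $x_j$ occurring in $g$, there is a variable $x_i$ dividing $w$ such that $wx_j/x_i$ is a monomial of $g$.*

*Proof.* We use induction on $m$. The case $m=1$ is trivial, so let $m\ge2$. Call a variable *good* if the conclusion holds for it. The variables dividing $w$ are good. By (L1), it suffices to show that if $x_p$ is good and $x_j$ is adjacent to $x_p$, then $x_j$ is good.

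Since $x_p$ is good, $w/x_a$ is a monomial of $\partial_pg$ for some $x_a$ dividing $w$. By adjacency, $x_j$ occurs in $\partial_pg$. The induction hypothesis for $\partial_pg$ gives a factorization $w=x_ax_bx^\gamma$ such that $x_px_jx^\gamma$ is a monomial of $g$. The Hessian $H$ of $\partial^\gamma g$ thus has nonnegative entries, with $H_{ab}>0$ and $H_{pj}>0$. These indices need not all be distinct.

Suppose $x_j$ is not good. Then $H_{aj}=H_{bj}=0$. Put $u=e_a+e_b$ and $v=e_p+te_j$ with $t>0$. Then $u^THv$ does not depend on $t$, whereas
$$(u^THu)(v^THv)\ge4t\,H_{ab}H_{pj}.$$
For large $t$ this contradicts (1). ∎

We use Lemma 4 in the following form.

> **(E)** Let $f_n$ be Lorentzian. If $c(\alpha)>0$, $c(\beta)>0$ and $\alpha_j<\beta_j$, then some $i$ with $\alpha_i>\beta_i$ satisfies $c(\alpha-e_i+e_j)>0$.

To obtain (E), let $\gamma$ be the coordinatewise minimum of $\alpha$ and $\beta$, and take $g=\partial^\gamma f_n$ and $w=x^{\alpha-\gamma}$. The variable $x_j$ occurs in the monomial $x^{\beta-\gamma}$ of $g$, and $x_i$ divides $w$ exactly when $\alpha_i>\beta_i$.

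**Lemma 5.** *If $f_n$ is Lorentzian, then* (T) *holds. If also $f_n\ne0$, then* (M) *holds.*

*Proof.* For (T), let $r=\alpha_i-\alpha_j>0$. We may assume $c(\alpha)>0$. Put
$$\alpha^t=\alpha+t(e_j-e_i),\qquad a_t=c(\alpha^t)\qquad(0\le t\le r).$$
By symmetry, $a_r=a_0>0$. If $t<r$ and $a_t>0$, then (E) applied to $\alpha^t$, $\alpha^r$ and $j$ gives $a_{t+1}>0$. So all $a_t$ are positive. For $0<t<r$, inequality (1) for $H_{\alpha^t-e_i-e_j}$ with $u=e_i$ and $v=e_j$ reads $a_{t-1}a_{t+1}\le a_t^2$. Thus the sequence $\log a_t$ is concave and has equal end values. Hence $a_0\le a_1$, which is (T).

For (M), let $\lambda$ be the lexicographically largest partition in the support of $f_n$, and let $\nu$ be any other partition in it. At the first index $j$ where they differ, $\nu_j<\lambda_j$. By (E), $c(\nu-e_i+e_j)>0$ for some $i$ with $\nu_i>\lambda_i$, and necessarily $i>j$. So $\nu-e_i+e_j$ strictly dominates $\nu$. Sorting it decreasingly can only increase its partial sums, so $\nu$ is not maximal. Hence $\lambda$ is the only maximal element. ∎

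### 3.3. Proof of the Theorem

Let $n$ be finite. By Lemmas 1–3, when (D) holds, $f_n$ is Lorentzian if and only if (H) holds. By Lemmas 5 and 1, a Lorentzian $f_n$ satisfies (D), and it satisfies (M) if it is nonzero. This proves both parts.

For symmetric functions, (D) holds at $n=\infty$ exactly when it holds at every finite $n$. Assume that it does, and fix $\mu\vdash d-2$ with $k$ parts. For $n>k$,
$$M_n(\mu)=M_\infty(\mu)-\frac{\delta}{n-k}\,e_{\ell+1}e_{\ell+1}^T,
\qquad \delta=h_{k+1,k+2}-h_{k+1,k+1},$$
and $\delta\ge0$ by (T). If $M_\infty(\mu)$ has at most one positive eigenvalue, then so do all these matrices, and so does its principal submatrix $M_k(\mu)$. The converse follows by letting $n\to\infty$, since eigenvalues are continuous.

Thus (D) and (H) hold at $n=\infty$ exactly when they hold at every finite $n$, that is, when $f$ is Lorentzian. Finally, $f\ne0$ implies $f_d\ne0$, and (M) at $n=\infty$ is the same condition as (M) at $n=d$. ∎

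## 4. The constant-time test

The complexity statement [CQ, Theorem 3.19] follows with an explicit bound. Let $p(d)$ be the number of partitions of $d$.

**Corollary.** *For $1\le n\le\infty$, one can decide whether $f_n$ is Lorentzian with $O(d^{3/2}p(d))$ arithmetic operations and comparisons on $n$ and the coefficients. The bound does not depend on $n$.*

*Proof.* A partition of an integer at most $d$ has at most $\sqrt{2d}$ distinct positive parts. By symmetry, (T) needs one comparison for each partition of $d$ and each pair of distinct values among its entries, including zero. This makes $O(d\,p(d))$ comparisons. Condition (H) involves at most $p(d)$ matrices of order at most $\sqrt{2d}+1$. Each can be formed, and diagonalized by congruence, in $O(d^{3/2})$ operations. ∎

**Remark.** Neither remaining condition can be dropped. For $d=3$ and $n=\infty$, the only reduced matrix is
$$\begin{pmatrix}c_3&c_{21}\\ c_{21}&c_{111}\end{pmatrix}.$$
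The coefficients $(c_3,c_{21},c_{111})=(1,0,0)$ satisfy (H) but not (D), while $(1,1,2)$ satisfy (D) but not (H).

Also, (D) alone does not imply (M). In degree six, take $c_\lambda=1$ if $\lambda\preceq(4,1,1)$ or $\lambda\preceq(3,3)$, and $c_\lambda=0$ otherwise. So (D) forces indecomposability without forcing M-convexity, which is why checking (L1) directly makes (M) unnecessary.
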